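\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\AND}{\mathsf{AND}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dep}{dep}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Smaller Modular Circuits and the Limits of Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smaller circuits of $\MOD_m$ gates for the $n$-ary $\AND$, for every depth $h\geq 2$ and every modulus with $\omega\geq 2$ prime divisors. The logarithm of their size is $O(n^{1/E}(\log n)^{1-(h-1)/E})$, where $E=(\omega-1)(h-1)+1$. For $\omega=2$ we lower it to $O((n\log^{(h-1)}n)^{1/h})$, where the logarithm is iterated $h-1$ times.

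We then show that $E$ cannot be increased for circuits with nested block symmetry, a class which contains ours. When $h=2$ or $\omega=2$, our bounds are optimal in this class up to a constant factor in the exponent. This answers a question of Pago, and refutes within the class the root of degree $\omega(h-1)$ suggested by Idziak, Kawa\l{}ek and Krzaczkowski. For unrestricted circuits our lower bounds are only conditional.
\end{abstract}

\maketitle

\section{Introduction}

Shallow circuits made of conjunctions and disjunctions are known to be bad at counting. Whether shallow circuits made of counting gates are equally bad at conjunction has been open since the work of Barrington, Straubing and Th\'erien \cite{BST}. The gate $\MOD_m^A$ returns $1$ exactly when the sum of its inputs, reduced modulo $m$, lies in $A\subseteq\Z_m$. We use the model of Idziak, Kawa\l{}ek and Krzaczkowski \cite{IKK}: every gate has its own set $A$, wires may be repeated, and size is the number of gates, inputs included. A $\CC_h[m]$-circuit consists of such gates and has depth at most $h$. A $\CC[q_1;\ldots;q_H]$-circuit has $H$ levels and uses the modulus $q_i$ on the $i$-th level from the inputs.

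Let $\gamma_{h,m}(n)$ be the least size of a $\CC_h[m]$-circuit for $\AND_n$, and let $\omega=\omega(m)$ count the prime divisors of $m$. If $h=1$ or $\omega=1$, only conjunctions of bounded arity can be computed \cite[Proposition 2.1]{IKK}. We therefore fix $h\geq2$ and $m$ with $\omega\geq2$, and let implicit constants depend on them. We put $\log x=\max(1,\log_2x)$ and write $\log^{(j)}$ for its $j$-th iterate.

The best upper bounds we know of are those of \cite{IKK}, which build on the polynomials of Barrington, Beigel and Rudich \cite{BBR}. They have the form
\[
\log\gamma_{h,m}(n)=O(n^{1/\delta}\log n).
\]
One can take $\delta=\omega\lfloor h/2\rfloor$ and, for $h\geq3$, also $\delta=(\omega-1)(h-2)+\varpi$, where $\varpi$ counts the prime divisors of $m$ that are at least $\omega$ \cite[Proposition 4.1, Theorem 1.2]{IKK}. Chapman and Williams \cite{CW} independently obtained bounds of a similar shape for all symmetric functions. The known lower bounds are barely superlinear, and count wires \cite{CGPT}.

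Our first result improves the upper bound for all $h$ and $m$. Throughout the paper
\[
E=(\omega-1)(h-1)+1 .
\]

\begin{thm}\label{thm:upper}
$\log\gamma_{h,m}(n)=O\big(n^{1/E}(\log n)^{1-(h-1)/E}\big)$.
\end{thm}

Thus $\varpi$ can be replaced by $\omega$. For $h\geq3$ this lowers the power of $n$ whenever $m$ has a prime divisor below $\omega$. For instance, for $\CC_3[30]$ the exponent drops from $n^{1/4}\log n$ to $n^{1/5}(\log n)^{3/5}$. In the other cases the gain is a power of $\log n$.

For two primes, and so for $m=6$, a second idea removes almost all of the remaining logarithm.

\begin{thm}\label{thm:two}
If $\omega=2$ then $\log\gamma_{h,m}(n)=O\big((n\log^{(h-1)}n)^{1/h}\big)$.
\end{thm}

One would like to know where such improvements end. In \cite[Section 7]{IKK} it is suggested that the degree of the root could be $\omega(h-1)$. We settle this for symmetric circuits.

By a \emph{tree} with branchings $(b_1,\ldots,b_t)$ we mean a rooted tree of height $t$ in which each node of height $i\geq1$ has $b_i$ children, all of height $i-1$. Its leaves are the input variables. A circuit is \emph{$T$-symmetric} if every automorphism of the tree $T$ extends to an automorphism of the circuit, preserving accepting sets, wire multiplicities and the output. This is the nested block symmetry introduced by Pago \cite{Pago} to capture recursive constructions such as those of \cite{IKK,CW}. After $n$ is rounded up by a constant factor, the circuits of Theorems \ref{thm:upper} and \ref{thm:two} are symmetric for trees of height less than $2h$.

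\begin{thm}\label{thm:lower}
For every $t$ there is $c>0$ with the following property. If $T$ is a tree of height $t$ with $n$ leaves, then the size $s$ of any $T$-symmetric $\CC_h[m]$-circuit for $\AND_n$ satisfies
\begin{enumerate}
\item[(a)] $\log s\geq c\,n^{1/E}$,
\item[(b)] $\log s\geq c\,n^{1/\omega}(\log n)^{1-1/\omega}$ \ if $h=2$,
\item[(c)] $\log s\geq c\,(n\log^{(h-1)}n)^{1/h}$ \ if $\omega=2$.
\end{enumerate}
\end{thm}

So in this class $E$ is the exact degree of the root. It is smaller than $\omega(h-1)$ as soon as $h\geq3$. Parts (b) and (c) match our upper bounds up to a constant factor, iterated logarithm included.

Lower bounds for symmetric modular circuits began with Kawa\l{}ek and Wei\ss{} \cite{KW}. Krishan and Sarma \cite{KS} obtained further ones by torus polynomials, without an explicit dependence on $\omega$. The closest result is Pago's \cite[Theorem 1.2]{Pago}, which does not depend on the depth. It implies that if all $t$ branchings equal $n^{1/t}$, then the optimal value of $\log s$ is $\Theta(n^{1/(\omega t)}\log n)$, attained in depth $2t$. Pago asked whether depth $t+1$ suffices for this, and whether there is a trade-off between size and depth. Theorem \ref{thm:lower} shows that depth $t+1$ does not suffice for any $t\geq2$, and that for $\omega=2$ no depth below $2t$ does.

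For unrestricted circuits we do not prove optimality. Doing so would show that $\AND$ is not in $\CC^0$. We can, however, compare the problem with its version for one prime per level.

\begin{thm}\label{thm:sim}
Let $q_1,q_2,\ldots$ list the prime divisors of $m$ cyclically. Every $\CC_h[m]$-circuit of size $s$ is equivalent to a $\CC[q_1;\ldots;q_H]$-circuit of size $s^{O(1)}$, where $H=(\omega-1)h+1$ if $m$ is squarefree and $H=(\omega-1)h+2$ otherwise.
\end{thm}

For two alternating primes, \cite[Section 7]{IKK} expresses the belief that $H$ levels give no root of degree above $H-1$. By Theorem \ref{thm:sim}, this belief and the degree $\omega(h-1)$ cannot both be right, already for $\CC_3[6]$. In Section \ref{sec:concl} we also sharpen the hardness half of the satisfiability dichotomy \cite[Theorem 1.1]{IKK}.

\section{Bundles and what they cost}\label{sec:bundles}

The letters $p,q,r$ stand for prime divisors of $m$, and $[\,\cdot\,]\in\{0,1\}$ is the truth value of a statement. Inputs have depth $0$. A gate without incoming wires is a constant and has depth $1$. Multiplicities of wires can be reduced modulo $m$, so counting wires instead of gates would not affect our bounds.

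Following \cite{IKK}, we work with bundles. A \emph{bundle} of type $p$ and level $j$ is a multiset of gates of depth at most $j$. Its \emph{value} is the sum of their outputs modulo $p$. An input variable is a bundle of level $0$ of any type we like.

A \emph{$q$-expression over level $j$} is a formal sum, evaluated in $\Z_q$, of terms $\varphi(B_1,\ldots,B_l)$. The arguments $B_i$ are bundles of level $j$ whose types differ from $q$, though not necessarily from one another. The function $\varphi$ is an arbitrary map from their values to $\Z_q$. The expression has \emph{cost} at most $c$ if it has at most $2^c$ terms, each with at most $c$ arguments.

A product of terms is a term, so costs add under multiplication. More generally, take a polynomial over $\Z_q$ of degree $D$ with $M$ monomials. Substituting $q$-expressions of cost at most $c$ for its variables and expanding, we get a $q$-expression of cost at most
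\begin{equation}\label{eq:cost}
Dc+\log M .
\end{equation}

We need two standard facts. The first is the familiar linearization of small functions (see \cite[Fact 3.3]{IKK} and \cite{CW}), here with arguments of several types at once. The second underlies \cite{BBR}. Both are proved in Section \ref{sec:routine}.

\begin{fact}\label{f:lin}
A $q$-expression of cost $c\geq1$ over level $j$ is the value of a bundle of type $q$ and level $j+1$, obtained by adding $2^{O(c)}$ gates. The gates added for a term, with their wires and their multiplicities in the bundle, are defined without reference to an order of the arguments. If all arguments have type $p$, then $\MOD_p$ gates suffice.
\end{fact}

\begin{fact}\label{f:count}
If $A$ is a power of $q$ and $w\geq0$ is an integer, then
\[
[A\mid w]\equiv\sum_{i<A}(-1)^i\binom wi\pmod q .
\]
\end{fact}

For a sum $w=z_1+\dots+z_N$ of bits, $\binom wi$ is the $i$-th elementary symmetric polynomial in the $z$'s. Hence $[A\mid w]$ is given by a symmetric polynomial $\Phi_A(z)$ over $\Z_q$, of degree less than $A$ and with at most $(N+1)^A$ monomials.

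The output gate will always be the same. Note that the homomorphism
\[
\iota:\prod_{p}\Z_p\longrightarrow\Z_m,\qquad \iota(c)=\sum_p\frac mp\,c_p,
\]
is injective, since its summands lie in subgroups of distinct prime orders.

\begin{lm}\label{l:top}
Suppose that for every $q$ a Boolean function $f_q$ is given by a $q$-expression of cost $O(k)$ over level $h-2$. Then adding $2^{O(k)}$ gates yields a $\CC_h[m]$-circuit for $\bigwedge_qf_q$.
\end{lm}

\begin{proof}
Turn each $f_q$ into a bundle of level $h-1$ by Fact \ref{f:lin}, and wire $m/q$ copies of this bundle to one new gate. Its sum is $\iota((f_q)_q)$. Let it accept only $\iota(1,\ldots,1)$.
\end{proof}

\section{No prime is too small}\label{sec:upper}

As in \cite[Section 4]{IKK}, bits of type $p$ will be counted modulo powers of all the other primes. We make two changes. First, the results that arrive in one type are multiplied. In \cite{IKK} they are added at the output gate, which is why only large primes could be used there. Second, bits are conjoined in groups of logarithmic size before they are counted. This costs nothing, and has a counterpart in the large alphabets of Grolmusz's set systems \cite{Gro}.

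Fix an integer $d\geq2$ and put
\[
b=\lceil\log d\rceil,\qquad k=bd,\qquad n_j=b^jd^{(\omega-1)j+1}.
\]
Let $A_q$ be the least power of $q$ exceeding $d$, so that $A_q=O(d)$.

\begin{prp}\label{p:upper}
For $1\leq j<h$ there are Boolean functions $f_{j,q}$ of $n_j$ variables, one for each $q$, whose conjunction is $\AND_{n_j}$. Each $f_{j,q}$ is given by a $q$-expression of cost $O(k)$ over level $j-1$ of a circuit with $2^{O(k)}$ gates.
\end{prp}

\begin{proof}
For $j=1$, split the variables into $d^\omega$ groups of size $b$. Let $z_i$ be the negated conjunction of the $i$-th group. It is a single term with $b$ arguments. Put $f_{1,q}=\Phi_{A_q}(z)$. By \eqref{eq:cost} its cost is $O(d(b+\log d))=O(k)$. All the $f_{1,q}$ equal $1$ exactly when $\sum_iz_i$ is divisible by $\prod_qA_q>d^\omega$, that is, when every $z_i$ is $0$.

To pass from $j$ to $j+1$, turn each $f_{j,p}$ into a bundle of type $p$ and level $j$. Take $bd^{\omega-1}$ copies of the resulting circuit on disjoint sets of variables, and arrange them in $d^{\omega-1}$ groups of size $b$. Let $z_{i,p}$ be the negated conjunction of the $b$ copies of $f_{j,p}$ in the $i$-th group. For every $q\neq p$ it is a one-term $q$-expression of cost $b$ over level $j$. Put
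\[
f_{j+1,q}=\prod_{p\neq q}\Phi_{A_q}\big(z_{1,p},\ldots,z_{d^{\omega-1},p}\big).
\]
Each of the $\omega-1$ factors has cost $O(k)$, and so does the product.

All the $f_{j+1,q}$ equal $1$ exactly when, for every $p$, the sum $\sum_iz_{i,p}$ is divisible by $\prod_{q\neq p}A_q>d^{\omega-1}$. This says that every copy of every $f_{j,p}$ is $1$, which is the conjunction of all $n_{j+1}$ variables. The number of gates is still $2^{O(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Proposition \ref{p:upper} and Lemma \ref{l:top} give a $\CC_h[m]$-circuit of size $2^{O(k)}$ for the conjunction of $n_{h-1}=b^{h-1}d^E$ variables. Take the least $d$ with $n_{h-1}\geq n$. Set the surplus variables to $1$, which only shifts some accepting sets. We have $d=O\big((n/(\log n)^{h-1})^{1/E}\big)$, so $k=O(d\log n)$ is as required.
\end{proof}

\section{Two primes, almost no logarithm}\label{sec:two}

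Let $p$ and $q$ now be the only prime divisors of $m$. The logarithm in Theorem \ref{thm:upper} comes from the number of monomials of $\Phi_A$. That number is much smaller when the bits are counted in rows, provided that the rows have already been summarized in the other type. (Sums over all ways of distributing a count among blocks are also used in \cite{CW}.)

\begin{lm}\label{l:rows}
Let $(z_{u,v})$ be an array of Boolean functions with $R$ rows, and let $B=O(R)$ be a power of $q$. Suppose that any symmetric Boolean function of a row can be made the value of a bundle of type $p$ and level $j$. Then $[B\mid\sum_{u,v}z_{u,v}]$ is given by a $q$-expression of cost $O(R)$ over level $j$, which uses $O(R)$ such bundles per row.
\end{lm}

\begin{proof}
Let $w_u$ be the sum of the $u$-th row. By Fact \ref{f:count} and Vandermonde's identity, our function equals
\[
\sum_{a_1+\dots+a_R<B}\ \prod_{u=1}^R(-1)^{a_u}\binom{w_u}{a_u}\pmod q .
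\]
There are $\binom{B-1+R}{R}\leq2^{B+R}$ summands. The $u$-th factor is determined by the $q$ bits $\big[\binom{w_u}{a_u}\equiv c \pmod q\big]$ with $c\in\Z_q$, and these are symmetric functions of the $u$-th row. So each summand is a term with $qR$ arguments.
\end{proof}

We shall compute every intermediate function twice: once as early as possible, and once more cheaply one level later. The saving made in the second computation pays for longer rows in the next round. Fix a large integer $k$ and put $\lambda_j=\log^{(j)}k$.

\begin{prp}\label{p:two}
For $1\leq j<h$ there are $n_j=\Theta(k^{j+1}/\lambda_j)$, Boolean functions $f_{j,p}$ and $f_{j,q}$ of $n_j$ variables whose conjunction is $\AND_{n_j}$, and a circuit with $2^{O(k)}$ gates, such that for $r\in\{p,q\}$ the function $f_{j,r}$ is given both by
\begin{enumerate}
\item[(i)] an $r$-expression of cost $O(k)$ over level $j-1$, and by
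\item[(ii)] an $r$-expression of cost $O(k/\lambda_j)$ over level $j$.
\end{enumerate}
\end{prp}

Note that (ii) does not follow from (i), because an $r$-expression cannot read a bundle of type $r$.

\begin{proof}
For $j=1$, put $d=\lceil k/\lambda_1\rceil$, $b=\lceil\lambda_1\rceil$ and $n_1=bd^2$. Arrange the variables in a $d\times d$ array of groups of size $b$, and define the $z$'s and the $f_{1,r}$ as in Proposition \ref{p:upper}. The same calculation gives (i). A row involves $bd=O(k)$ variables. Hence any Boolean function of a row is a single term of cost $O(k)$, and so the value of a bundle of level $1$ of either type. Lemma \ref{l:rows} now gives (ii).

For the inductive step put
\[
W=\lceil\lambda_j\rceil,\qquad R=\lceil k/\lambda_{j+1}\rceil,
\]
and take an array of disjoint copies of the $j$-th circuit, with $R$ rows of length $W$. Then $n_{j+1}=RWn_j$ has the required order. Let $z_{u,v}$ be the negation of $f_{j,p}$ in the copy $(u,v)$, and let $w=\sum_{u,v}z_{u,v}$. By (ii), and by (i) with Fact \ref{f:lin}, respectively, each $z_{u,v}$ is
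\begin{enumerate}
\item[($*$)] a $p$-expression of cost $O(k/\lambda_j)$ over level $j$,
\item[($**$)] a $q$-expression of cost $1$ over level $j$.
\end{enumerate}
Let $A$ be the least power of $p$ exceeding $W$, and $B$ the least power of $q$ exceeding $R$. Put
\[
f'=[A\mid w],\qquad f''=[B\mid w].
\]
As $AB>RW$, the product $f'f''$ is the conjunction of all copies of $f_{j,p}$. We check (i) and (ii), with $j+1$ in place of $j$, for $f'$ with the prime $p$ and for $f''$ with the prime $q$.

\emph{Property} (i) \emph{for $f'$.} Substitute ($*$) into $\Phi_A$. By \eqref{eq:cost} the cost is $O(W(k/\lambda_j+\log k))=O(k)$.

\emph{Property} (ii) \emph{for $f'$.} By ($**$), each $z_{u,v}$ is the value of a bundle of type $q$ and level $j+1$. Substituting these bundles into $\Phi_A$ costs $O(W\log k)=O((\log k)^2)=O(k/\lambda_{j+1})$.

\emph{Property} (i) \emph{for $f''$.} The number of monomials of $\Phi_B$ is
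\[
\sum_{i<B}\binom{RW}{i}\leq W^B(1+1/W)^{RW}\leq W^Be^R .
\]
Substituting ($**$) therefore costs $O(R\log W)=O(k)$.

\emph{Property} (ii) \emph{for $f''$.} A symmetric Boolean function of a row is a symmetric multilinear polynomial over $\Z_p$, of degree at most $W$ and with at most $2^W$ monomials. Substituting ($*$) makes it a $p$-expression of cost $O(k)$ over level $j$, hence the value of a bundle of type $p$ and level $j+1$. Lemma \ref{l:rows} gives the cost $O(R)=O(k/\lambda_{j+1})$.

Exchanging $p$ and $q$, we obtain in the same way $g'$ (for the prime $q$) and $g''$ (for the prime $p$), whose product is the conjunction of all copies of $f_{j,q}$. Put $f_{j+1,p}=f'g''$ and $f_{j+1,q}=f''g'$. Costs add, so (i) and (ii) hold. We have added $k^{O(1)}$ bundles, each with $2^{O(k)}$ gates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Apply Lemma \ref{l:top} to (i) for $j=h-1$, taking the least $k$ with $n_{h-1}\geq n$. Then $k^h/\log^{(h-1)}k=\Theta(n)$, so $k=O((n\log^{(h-1)}n)^{1/h})$.
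\end{proof}

\section{Symmetry allows no more}\label{sec:lower}

We first check that our own circuits, before the surplus variables are fixed, belong to the class we are about to study.

\begin{prp}\label{p:sym}
The circuits of Sections \ref{sec:upper} and \ref{sec:two} are $T$-symmetric, for trees $T$ of heights $2h-2$ and $2h-1$ respectively.
\end{prp}

\begin{proof}
In Section \ref{sec:upper} the branchings are $(b,d^\omega)$, followed by $(b,d^{\omega-1})$ for each inductive step. In Section \ref{sec:two} they are $(b,d,d)$, followed by $(W,R)$ for each step.

We show by induction on $j$ that every automorphism of the $j$-th tree extends to the $j$-th circuit in such a way that it permutes the terms of each expression for each $f_{j,r}$. The automorphism permutes the copies of the previous circuit (for $j=1$, the variables), respecting groups and rows. By induction it carries the expressions of one copy to those of its image. Every formula we applied to the copies is invariant under such permutations. So the terms of the new expressions are permuted, and so are the auxiliary expressions attached to entries and rows. By Fact \ref{f:lin} these permutations of terms extend to the gates added for them, and carry bundles to the corresponding bundles. In particular the bundles wired to the output gate are preserved.
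\end{proof}

Taking $b=1$ in Section \ref{sec:upper} gives a tree of height $h-1$ and $\log s=O(n^{1/E}\log n)$. Thus the degree $E$ is attained also in the setting of Pago's question, where the depth exceeds the height by one.

The lower bound uses less than symmetry of the circuit. For a gate $g$, let $\sigma_g:\{0,1\}^n\to\Z_m$ be the sum of its incoming wires, viewed as a function of the input variables.

\begin{prp}\label{p:lower}
There is $C=C(h,m)$ with the following property. Let $T$ be a tree of height $t\geq1$ with $n$ leaves, and let $k\geq1$. Suppose that in some $\CC_h[m]$-circuit for $\AND_n$ every $\sigma_g$ has at most $2^k$ images under $\Aut(T)$, and the sum of the output gate is invariant. Then
\begin{enumerate}
\item[(a)] $n\leq C^tk^E$,
\item[(b)] $n\leq C^tk^\omega/(\log k)^{\omega-1}$ \ if $h=2$,
\item[(c)] $n\leq C^tk^h/\log^{(h-1)}k$ \ if $\omega=2$.
\end{enumerate}
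\end{prp}

In a $T$-symmetric circuit of size $s$, the group $\Aut(T)$ permutes the functions $\sigma_g$ and fixes the one of the output gate. So Proposition \ref{p:lower} applies with $k=\log s$. For fixed $t$, part (a) gives $\log^{(j)}k=\Omega(\log^{(j)}n)$ for $1\leq j<h$, and Theorem \ref{thm:lower} follows by solving for $k$.

As in \cite{KW,Pago}, the source of the bound is that symmetric sums of low degree cannot see a large block whose size is a power of their own prime. To bring in the depth, we identify variables in larger and larger blocks, one prime at a time, and record which levels of the circuit have lost sight of almost all blocks. The proofs of the next three facts are in Section \ref{sec:routine}.

\begin{fact}\label{f:embed}
Let $T$ have height $t$ and $n$ leaves. Let $U$ be a tree with $N$ leaves and all branchings at most $K$. If $n\geq K^tN$, then the leaves of $U$ can be identified with some leaves of $T$ so that every automorphism of $U$, acting on leaves, extends to an automorphism of $T$.
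\end{fact}

\begin{fact}\label{f:perfect}
Let $K_1,\ldots,K_N$ be finite perfect groups. A subgroup of index at most $2^k$ in $K_1\times\dots\times K_N$ contains all but at most $2k$ of the factors.
\end{fact}

\begin{fact}\label{f:newton}
A function $\mathbb N\to\Z$ of period $p^e$ is congruent modulo $p^e$ to an integer combination of the functions $y\mapsto\binom yi$ with $i<ep^e$.
\end{fact}

In each case of Proposition \ref{p:lower} we shall design a tree $U$, with branchings at most $m^3$, for which no circuit satisfies the hypothesis. If $n$ were at least $m^{3t}$ times the number of leaves of $U$, we could apply Fact \ref{f:embed} and set all other variables to $1$. The hypothesis would then hold for $U$. So it is enough to keep the number of leaves of $U$ within a constant factor of $k^E$, of $k^\omega/(\log k)^{\omega-1}$, or of $k^h/\log^{(h-1)}k$.

The first branching of $U$ will be $m$, and each later one will be the cube of a prime divisor of $m$. A \emph{$p$-stretch} from height $\eta$ to height $\eta'>\eta$ is a run of levels of $U$ with branching $p^3$. Its \emph{size} $N$ is the number of descendants of height $\eta$ of a node of height $\eta'$. When we ask for a stretch of size at least $M\geq1$, we take a shortest one, so that $N\leq m^3M$.

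From now on suppose that a circuit satisfies the hypothesis for such a tree $U$. For a node $v$, let $K_v\leq\Aut(U)$ be the iterated wreath product of alternating groups that acts on the subtree of $v$ and fixes everything else. All branchings are at least $6$, so $K_v$ is generated by perfect subgroups and is perfect. The groups $K_v$ for the nodes of one height form a direct product. Fact \ref{f:perfect}, applied to a stabilizer, shows that
\begin{equation}\label{eq:inv}
\text{each $\sigma_g$ is $K_v$-invariant for all but at most $2k$ nodes $v$ of any given height.}
\end{equation}
For the output gate there are no exceptions. Moreover $K_v$ is transitive on the descendants of $v$ of any given height. If there are $N$ of them and $S$ is a nonempty set of them, then double counting shows that the orbit $\mathcal O$ of $S$ satisfies
\begin{equation}\label{eq:orbit}
N\ \text{ divides }\ |\mathcal O|\cdot|S| .
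\end{equation}

Let $\sigma_{g,p}$ be $\sigma_g$ reduced modulo the largest power $p^e$ that divides $m$. For a function $f$ of the leaves, let $f_\eta$ be its restriction to the inputs that are constant below each node of height $\eta$. We regard $f_\eta$ as a function of one bit per such node. Let $\dep_\eta f$ be the number of these bits on which it depends. This number does not increase with $\eta$. If $f$ has values in $\Z_{p^e}$, let $\deg_\eta f$ be the degree of the unique multilinear polynomial over $\Z_{p^e}$ that represents $f_\eta$.

We call a pair $(j,p)$ \emph{settled at height $\eta$} if $\dep_\eta\sigma_{g,p}\leq2k$ for all gates $g$ of depth at most $j$, and $\dep_\eta\sigma_{g,p}=0$ if such a gate is the output. A settled pair stays settled at greater heights. If all pairs $(h,p)$ are settled at the root, then the circuit gives the same answer on $0^n$ and $1^n$. This will be our contradiction.

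\begin{lm}\label{l:settle}
All pairs $(1,p)$ are settled at height $1$. Next, let $2\leq j\leq h$ and $D\geq1$, and suppose that $\dep_\eta\sigma_{g,q}\leq D$ for all gates $g$ of depth less than $j$ and all $q\neq p$. If a $p$-stretch from $\eta$ to $\eta'$ has size $N\geq m^{2h+1}D$, then $(j,p)$ is settled at height $\eta'$.
\end{lm}

\begin{proof}
For a gate of depth $1$ the function $\sigma_g$ is affine. If it is $K_v$-invariant for a node $v$ of height $1$, then the $m$ children of $v$ have equal coefficients, which add up to $0$ in $\Z_m$. Together with \eqref{eq:inv} this proves the first claim.

For the second, we show by induction on $i\leq j$ that gates of depth $i$ satisfy
\[
\deg_\eta\sigma_{g,p}\leq m^{2i}D .
\]
This is clear for $i=1$. For larger $i$ it suffices to bound the degree over $\Z_{p^e}$ of the output of each gate $g'$ wired to $g$. If $g'$ is not an input, this output has the form
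\[
\sum_{u\in\Z_{p^e}}F_u\cdot[\sigma_{g',p}=u],
\]
where $F_u$ is a function of the $\sigma_{g',q}$ with $q\neq p$. Thus $\deg_\eta F_u\leq(\omega-1)D$. Lift the polynomial for $(\sigma_{g',p})_\eta$ to a sum $y$ of monomials, repeated according to their coefficients. Then $\binom yl$ is the $l$-th elementary symmetric polynomial in these monomials. By Fact \ref{f:newton}, the degree of $[\sigma_{g',p}=u]$ is at most $ep^e\cdot m^{2(i-1)}D$. Since $\omega-1+ep^e\leq m^2$, the induction is complete.

Now let $g$ have depth at most $j$, and let $v$ be a node of height $\eta'$ such that $\sigma_g$ is $K_v$-invariant. The coefficients of $(\sigma_{g,p})_\eta$ are constant on the $K_v$-orbits of monomials. Take a monomial with nonzero coefficient that contains a nonempty set $S$ of descendants of $v$, and no other descendant. Then $N\geq p^e|S|$, and $N$ is a power of $p$. By \eqref{eq:orbit}, the size of the orbit of this monomial is divisible by $p^e$. When the descendants of $v$ are identified, all monomials of the orbit become equal and their sum vanishes. Hence $(\sigma_{g,p})_{\eta'}$ does not depend on $v$, and \eqref{eq:inv} finishes the proof.
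\end{proof}

The logarithms come from the following observation, which holds for a stretch of any prime.

\begin{lm}\label{l:thin}
If $\dep_\eta\sigma_{g,p}\leq2k$ and a stretch from $\eta$ to $\eta'$ has size $N$, then $\dep_{\eta'}\sigma_{g,p}\leq6k/\log N$.
\end{lm}

\begin{proof}
Let $J$ be the set of nodes on which $(\sigma_{g,p})_\eta$ depends. It has at most $2^k$ images under $\Aut(U)$, because $\sigma_g$ does. For $v$ of height $\eta'$, let $J_v$ be the part of $J$ below $v$. We have to count the $v$ with $J_v\neq\emptyset$. By \eqref{eq:orbit}, the orbit of $J$ under $\prod_vK_v$ has at least $\prod_{J_v\neq\emptyset}N/|J_v|$ elements. So at most $2k/\log N$ nodes have $1\leq|J_v|\leq\sqrt N$. At most $2k/\sqrt N\leq4k/\log N$ nodes have $|J_v|>\sqrt N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Put $C_0=6m^{2h+1}$ and let $q_1,q_2,\ldots$ list the prime divisors of $m$ cyclically. We describe $U$ from height $1$ upwards.

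(a) Take $E$ stretches, the $i$-th being a $q_i$-stretch of size at least $C_0k$. Put $a_j=(\omega-1)(j-1)+1$. We claim that for $2\leq j\leq h$ and $a_{j-1}\leq i\leq a_j$, the pair $(j,q_i)$ is settled at the top of the $i$-th stretch. These $\omega$ values of $i$ cover all the primes.

By Lemma \ref{l:settle} with $D=2k$, it suffices that the pairs $(j-1,q)$ with $q\neq q_i$ be settled at the bottom of the $i$-th stretch. For $j=2$ they are settled at height $1$. For $j>2$ they were settled by stretches numbered at most $a_{j-1}$. The stretch $a_{j-1}$ itself is a concern only if $i=a_{j-1}$, and then its prime is $q_i$, which is not needed. This proves the claim. As $a_h=E$, all pairs $(h,p)$ are settled at the root. The tree has $O(k^E)$ leaves.

(b) Begin with a $q_1$-stretch of size at least $C_0k$, which settles $(2,q_1)$. At its top, Lemma \ref{l:thin} gives $\dep\sigma_{g,p}\leq6k/\log k$ for all $p$ and all gates of depth $1$. So for $i=2,\ldots,\omega$ a $q_i$-stretch of size at least $C_0k/\log k$ settles $(2,q_i)$. The tree has $O(k^\omega/(\log k)^{\omega-1})$ leaves.

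(c) Put $\lambda_0=k$ and $\lambda_i=\log^{(i)}k$. The tree has $h$ stages. The $i$-th stage consists of a lower $q_i$-stretch of size at least $C_0k/\lambda_{i-1}$ and, if $i<h$, an upper $q_i$-stretch of size at least $\lambda_{i-1}$. Thus each stage but the last is a $q_i$-stretch of size at least $C_0k$, and the tree has $O(k^h/\lambda_{h-1})$ leaves. We claim that
\begin{enumerate}
\item[$(\mathrm A_i)$] $(i,q_i)$ is settled at the top of the lower stretch of stage $i$,
\item[$(\mathrm B_i)$] $(i+1,q_i)$ is settled at the top of stage $i$, if $i<h$.
\end{enumerate}
For $i=1$ both follow from Lemma \ref{l:settle}. Let $i\geq2$, and recall that $q_{i-1}$ is the only prime other than $q_i$. By $(\mathrm A_{i-1})$ and Lemma \ref{l:thin}, applied to the upper stretch of stage $i-1$, all gates of depth less than $i$ have
\[
\dep\sigma_{g,q_{i-1}}\leq6k/\log\lambda_{i-2}=6k/\lambda_{i-1}
\]
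at the bottom of stage $i$. Lemma \ref{l:settle} now gives $(\mathrm A_i)$. The same lemma, applied to the whole of stage $i$ with $D=2k$, derives $(\mathrm B_i)$ from $(\mathrm B_{i-1})$. Finally, $(\mathrm B_{h-1})$ and $(\mathrm A_h)$ settle both pairs $(h,p)$ at the root.
\end{proof}

\section{One prime at a time}\label{sec:sim}

It is standard that a composite modulus can be spread over several levels with prime moduli, at the price of a constant factor in depth (see \cite{BT}). For Theorem \ref{thm:sim} we need this factor to be $\omega-1$. As in the proof of Proposition \ref{p:lower}(a), one prime is shared between consecutive levels.

\begin{proof}[Proof of Theorem \ref{thm:sim}]
Let $\mathcal W_i$ consist of the sums modulo $q_i$ of outputs of the last level of a $\CC[q_1;\ldots;q_{i-1}]$-circuit of size $s^{O(1)}$. In particular $\mathcal W_1$ consists of linear forms in the inputs. We apply the following two rules to a bounded depth, so all sizes remain polynomial.
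\begin{enumerate}
\item Every $\Z_{q_{i+1}}$-valued function of boundedly many members of $\mathcal W_i$ lies in $\mathcal W_{i+1}$. In particular a Boolean function in $\mathcal W_i$ lies in all later classes.
\item For $i\geq2$, a polynomial over $\Z_{q_i}$ of bounded degree in $s^{O(1)}$ members of $\mathcal W_i$ lies in $\mathcal W_i$.
\end{enumerate}
Rule (1) is Fact \ref{f:lin}. For (2), expand the polynomial into products of boundedly many outputs of level $i-1$. Each such output is a function of one member of $\mathcal W_{i-1}$, so (1) applies to the products.

Put $i_0=1$ if $m$ is squarefree and $i_0=2$ otherwise. The inputs lie in $\mathcal W_{i_0}$. Suppose that the outputs of all gates wired to $g$ lie in $\mathcal W_i$, with $i\geq i_0$. We show that the output of $g$ lies in $\mathcal W_{i+\omega-1}$.

Let $i\leq l\leq i+\omega-1$ and $p=q_l$. The incoming bits lie in $\mathcal W_l$. If $m$ is squarefree, then $\sigma_{g,p}\in\mathcal W_l$. Otherwise $l\geq2$, and by Lucas' theorem the digits of $\sigma_{g,p}$ in base $p$ are elementary symmetric polynomials of bounded degree in the incoming bits. They lie in $\mathcal W_l$ by (2). In both cases the bits $[\sigma_{g,p}=u]$ lie in $\mathcal W_{\max(l,2)}$, and hence in $\mathcal W_{i+\omega-1}$. The primes $q_l$ exhaust the prime divisors of $m$, so the output of $g$ is a function of these boundedly many bits, and (2) applies once more.

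The function computed by the circuit therefore lies in $\mathcal W_H$ for $H=i_0+(\omega-1)h$. One $\MOD_{q_H}^{\{1\}}$ gate on level $H$ computes it.
\end{proof}

Circuits with $H$ levels of alternating primes compute $\AND_n$ in size $2^{O(n^{1/(H-1)})}$ \cite[Proposition 4.2]{IKK}. Consider the hypothesis that this is optimal:
\begin{enumerate}
\item[(P)] For all fixed primes $q_1,\ldots,q_H$ with $H\geq2$, every $\CC[q_1;\ldots;q_H]$-circuit for $\AND_n$ has size $2^{\Omega(n^{1/(H-1)})}$.
\end{enumerate}
It is known for $H=2$ \cite{BST,ST} and open in general. Theorem \ref{thm:sim} immediately gives the following.

\begin{cor}\label{c:cond}
Assume \textup{(P)} and let $m$ be squarefree. Then $\log\gamma_{h,m}(n)=\Omega(n^{1/((\omega-1)h)})$. In particular, for $m=pq$ the bound of Theorem \ref{thm:two} is optimal among all circuits, up to a factor $O((\log^{(h-1)}n)^{1/h})$.
\end{cor}

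Thus a root of degree $\omega(h-1)$, for a squarefree $m$ and some $h>\omega$, would refute (P).

\section{Satisfiability and final remarks}\label{sec:concl}

By \cite[Theorem 1.1]{IKK}, the Exponential Time Hypothesis (ETH) excludes polynomial time algorithms for satisfiability of $\CC_h[m]$-circuits when $h,\omega\geq2$. The same kind of reduction, run with our circuits, excludes more.

\begin{cor}\label{c:eth}
Assume ETH. There is $c>0$ such that satisfiability of $\CC_h[m]$-circuits of size $s$ cannot be decided in time $O(2^{c\psi(s)})$, where
\[
\psi(s)=\frac{(\log s)^E}{(\log\log s)^{E-h+1}}\quad\text{in general},\qquad
\psi(s)=\frac{(\log s)^h}{\log^{(h)}s}\quad\text{if }\omega=2 .
\]
\end{cor}

\begin{proof}
In both constructions the inputs occur only as arguments of terms over level $0$. Given a 3-CNF formula with $\ell$ clauses, take the construction for $\AND_\ell$ and replace its inputs by the clauses. This at most triples the number of arguments of each such term. We get an equivalent $\CC_h[m]$-circuit, in time and of size $2^{O(k)}$, because the coefficients in Fact \ref{f:lin} are explicit. Our choice of $k$ gives $k=o(\ell)$ and $\psi(2^{O(k)})=O(\ell)$. By the Sparsification Lemma \cite{IPZ}, ETH rules out time $O(2^{\varepsilon\ell})$ for some $\varepsilon>0$. It remains to take $c$ small enough.
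\end{proof}

Three questions are left open. For $h,\omega\geq3$, Theorems \ref{thm:upper} and \ref{thm:lower} differ by a power of $\log n$. Next, Proposition \ref{p:lower} gives $\log s\geq n^{1/E-o(1)}$ for trees of height $o(\log n)$, but says nothing about binary trees. The main question is whether the degree $E$ is optimal for all circuits. What we have shown is that a circuit with a larger degree must violate the hypothesis of Proposition \ref{p:lower} for every tree of bounded height, and that for $m=pq$ it must also refute (P).

\section{Routine matters}\label{sec:routine}

\subsection*{Proof of Fact \ref{f:lin}}
Sums of expressions correspond to unions of bundles, so consider one term $\varphi(B_1,\ldots,B_l)$, where $B_i$ has type $p_i\neq q$. Put $V=\prod_i\Z_{p_i}$, and for $a,v\in V$ let
\[
\langle a,v\rangle=\sum_i\frac m{p_i}\,a_iv_i\in\Z_m .
\]
Define $\kappa:\Z_m\to\Z_q$ by $\kappa(\iota(c))=\prod_{p\neq q}([c_p=0]-[c_p=1])$, and let $\kappa$ vanish outside the image of $\iota$. A nonzero linear form over $\Z_p$ takes the values $0$ and $1$ equally often. Factoring the sum over the primes, we get
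\[
\sum_{a\in V}\kappa(\langle a,v\rangle)=|V|\cdot[v=0].
\]
Since $|V|$ is invertible modulo $q$, it follows that
\[
\varphi(v)=\sum_{a\in V}\sum_{x\in\Z_m}\alpha_{a,x}\,[\langle a,v\rangle=x],
\qquad\text{where}\quad
\alpha_{a,x}=|V|^{-1}\sum_{u\in V}\varphi(u)\,\kappa(x-\langle a,u\rangle).
\]
The bit $[\langle a,v\rangle=x]$ is the output of a $\MOD_m^{\{x\}}$ gate that receives $a_im/p_i$ copies of each $B_i$. Put $\alpha_{a,x}$ copies of this gate into the new bundle. At most $m^{l+1}$ gates are added, and no order of the arguments has been used. If all $p_i$ equal $p$, then all multiplicities of wires are multiples of $m/p$. Dividing them by $m/p$ gives equivalent $\MOD_p$ gates. \qed

\subsection*{Proof of Fact \ref{f:count}}
The right-hand side is the coefficient of $X^{A-1}$ in $(1-X)^{w}/(1-X)$. In $\Z_q[X]/(X^A)$ we have $(1-X)^A=1$, so we may assume $0\leq w<A$. For $w=0$ the coefficient is $1$. Otherwise $(1-X)^{w-1}$ has degree below $A-1$, and the coefficient is $0$. \qed

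\subsection*{Proof of Fact \ref{f:embed}}
Let $(b_1,\ldots,b_t)$ be the branchings of $T$. Starting from the bottom, cut $t$ consecutive, possibly empty, pieces off the sequence of branchings of $U$. Let the $i$-th piece be the longest one whose product $b_i'$ is at most $b_i$. If something were left over, we would have $b_i<Kb_i'$ for all $i$, and so $n<K^tN$. Hence the pieces exhaust the sequence. Merging the levels within each piece gives a tree $U'$ with the same leaves as $U$ and with branchings $(b_1',\ldots,b_t')$. On the leaves, $\Aut(U)\leq\Aut(U')$. The tree $U'$ is obtained from $T$ by deleting subtrees, and its automorphisms extend to $T$. \qed

\subsection*{Proof of Fact \ref{f:perfect}}
Call the subgroup $G$, and let $L_i$ be the projection of $G\cap(K_1\times\dots\times K_i)$ to $K_i$. Then $|G|=\prod_i|L_i|$, so $L_i\neq K_i$ for at most $k$ indices. The same holds for the projections $L_i'$ of $G\cap(K_i\times\dots\times K_N)$. Suppose $L_i=L_i'=K_i$ and let $x,y\in K_i$. Lift $x$ to an element of $G$ supported on the coordinates up to $i$, and $y$ to one supported on the coordinates from $i$ on. The commutator of the two lifts is the commutator of $x$ and $y$ in $K_i$. Thus $G$ contains $[K_i,K_i]=K_i$. \qed

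\subsection*{Proof of Fact \ref{f:newton}}
Let $S$ be the shift operator and $\Delta=S-1$. We have $\Delta^{p^e}\equiv S^{p^e}-1\pmod p$. So $\Delta^{p^e}$ maps an integer function of period $p^e$ to $p$ times another such function. Consequently $\Delta^i\varphi\equiv0\pmod{p^e}$ for every such function $\varphi$ and all $i\geq ep^e$. Now use Newton's formula $\varphi(y)=\sum_i(\Delta^i\varphi)(0)\binom yi$. \qed

\end{document}
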